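\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oG}{\overline{G}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Algebraic solutions to the $q$-Painlev\'e equation of type $A_4^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all algebraic solutions of the $q$-Painlev\'e equation of type $A_4^{(1)}$, for all parameters and every $q$ that is not a root of unity. Up to elementary symmetries, the nonconstant rational solutions are the determinant solutions of Hamamoto and Kajiwara with terminating entries, and we give the exact condition for their existence. The non-rational ones form a new family, rational in $t^{1/3}$, which lies outside the hypergeometric hierarchy.
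\end{abstract}
\noindent AMS classification: 34M55, 39A13, 33D15, 33E17

\section{Introduction}
The object of this article is the $q$-difference system
\begin{equation}\label{eq:fg}
\overline g g=\frac{qt}{b_2}\,\frac{(f+b_3)(f+1)}{f+qb_1b_2b_3t},\qquad
\overline f f=qb_1b_2b_3t\,\frac{\bigl(\overline g+\frac1{b_2}\bigr)\bigl(\overline g+\frac1{b_1b_2}\bigr)}{\overline g+\frac{qt}{b_2}},
\end{equation}
in which $b_1,b_2,b_3\in\C^*$ and the bar stands for the shift $t\mapsto qt$. Throughout, $q\in\C^*$ is not a root of unity. A more symmetric form is obtained by choosing $z_1,\dots,z_4\in\C^*$ with $b_i=z_i/z_{i+1}$ and putting
\[
z=qz_1t,\qquad F=z_4f,\qquad G=z_1b_2g,\qquad r=\frac{z_1z_2}{z_3z_4}=b_1b_2^2b_3 .
\]
The common scale of the $z_i$ is at our disposal. The system becomes
\begin{align}
\oG G\,(F+z)&=rz\,(F+z_3)(F+z_4),\label{E1}\\
r\oF F\,(\oG+z)&=z\,(\oG+z_1)(\oG+z_2).\label{E2}
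\end{align}
It arose in \cite{KTGR} as a $q$-analogue of the Painlev\'e V equation, and it has type $A_4^{(1)}$ in Sakai's classification \cite{Sakai}. We denote it by dP($A_4^{(1)}$).

Riccati solutions of dP($A_4^{(1)}$) were found in \cite{RGTT,KMNOY}. Hamamoto and Kajiwara \cite{HK} extended them to all $b_2\in q^{\Z}$ by a determinant formula with basic hypergeometric entries. Determinant solutions were later obtained by Pad\'e interpolation \cite{Nagao}, and Nakazono \cite{Nakazono} constructed the hypergeometric $\tau$ functions on the whole weight lattice. These works construct solutions. They do not decide whether the determinants account for all rational or algebraic solutions.

For the Painlev\'e V differential equation the rational solutions were classified in \cite{KLM}. Algebraic solutions of the more degenerate $q$-Painlev\'e equations of types $A_7^{(1)}$ and $A_6^{(1)}$ were studied by Nishioka \cite{N7,N6}, and Masuda \cite{Masuda} constructed rational solutions of a different $q$-analogue of Painlev\'e V. The usual source of non-hypergeometric algebraic solutions is the fixed locus of a folding symmetry. The classification of foldings \cite{BS} contains none for type $A_4^{(1)}$, and accordingly \cite[Table 1]{DM} records no algebraic solution in this case. Nevertheless,
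\begin{equation}\label{eq:new}
f=q^{1/6}t^{1/3},\qquad g=q^{1/2}t^{1/3}
\end{equation}
solves \eqref{eq:fg} for $(b_1,b_2,b_3)=(-1,-q^{-1/2},-1)$. To our knowledge this solution is new.

Our aim is a complete classification. We show that the determinant formula of \cite{HK} yields every nonconstant rational solution, and that the only non-rational algebraic solutions are those of the family containing \eqref{eq:new}. Section 2 supplies the seed solutions. In section 3 we state the classification and deduce it from a set of relations among the numbers of zeros and poles of a solution. These relations are proved in section 4, and local computations are collected in the appendix.

\section{Seed solutions}
We begin with the formula of \cite{HK}. With $(c;q)_k=\prod_{l=0}^{k-1}(1-cq^l)$, let
\[
\psi(t,\beta,c)={}_2\phi_1\Bigl[\begin{matrix}1/\beta,\ c\\0\end{matrix};q,q\beta t\Bigr]
=\sum_{k\ge0}\frac{(c;q)_k}{(q;q)_k}\,(qt)^k\prod_{l=0}^{k-1}(\beta-q^l),
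\]
regarded as a formal power series. Put $\tau_0=1$ and
\[
\tau_N(t,\beta,c)=\det\bigl(\psi(t,q^{1-j}\beta,q^{i-1}c)\bigr)_{i,j=1,\dots,N}.
\]
By \cite[Theorem 3.1]{HK}, if $b_2=q^N$ with $N\ge0$ and $\beta=q^Nb_1$, then
\begin{equation}\label{eq:det}
\begin{aligned}
f&=q^{N+1}b_3(1-b_1)\,t\,\frac{\tau_N(t,\beta,qb_3)\,\tau_{N+1}(qt,\beta/q,qb_3)}{\tau_N(qt,\beta/q,qb_3)\,\tau_{N+1}(t,\beta,qb_3)},\\
g&=-\frac{\tau_N(t,\beta/q,q^2b_3)\,\tau_{N+1}(t,\beta,b_3)}{\tau_N(t,\beta/q,qb_3)\,\tau_{N+1}(t,\beta,qb_3)}
\end{aligned}
\end{equation}
satisfy \eqref{eq:fg}. With denominators cleared, this is an identity of power series whose coefficients are Laurent polynomials in $b_1,b_3$ and have poles in $q$ only at $0$ and at roots of unity. It therefore holds for all our parameter values.

\begin{proposition}\label{prop:det}
Let $b_2=q^N$ with $N\ge0$. Suppose that $b_1\ne1$, and that $b_1\in q^{\Z_{>0}}$ or $b_2b_3\in q^{\Z_{<0}}$. Then \eqref{eq:det} is a nonconstant rational solution, and $(F,G)=(0,-z_1)$ at $t=0$.
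\end{proposition}
\noindent\textbf{Proof.} The series $\psi(t,\beta',c')$ terminates if $\beta'\in q^{\Z_{\ge0}}$ or $c'\in q^{\Z_{\le0}}$. Under the hypothesis this applies to every entry of the determinants in \eqref{eq:det}.

The coefficient of $t^k$ in $\psi$ is the product of a polynomial in $\beta$ and a polynomial in $c$, both of degree exactly $k$. By the Cauchy--Binet formula, the lowest term of $\tau_N$ is thus a product of two Vandermonde determinants:
\[
\tau_N(t,\beta,c)=C_N\,(\beta ct)^{N(N-1)/2}\bigl(1+O(t)\bigr),
\]
where $C_N\neq0$ depends only on $q$ and $N$. So no determinant vanishes identically, $f\sim q^{N+1}b_3(1-b_1)t$, and $g(0)=-q^{-N}$. $\square$\medskip

The next solutions are of a different kind.

\begin{proposition}\label{prop:seed}
Let $z=u^3$ and $\overline u=pu$, where $p^3=q$. Let $s^2=p$, $a\in\C^*$ and $z_i=u_i^3$, where $(u_1,u_2,u_3,u_4)$ is
\[
\mathrm{(I)}\ \ (a,\,-a,\,sa,\,-sa)\qquad\text{or}\qquad \mathrm{(II)}\ \ (-a,\,-a/s,\,a,\,sa).
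\]
Then \eqref{E1} and \eqref{E2} are satisfied by
\[
F=u_3u_4\,u-(u_3+u_4)u^2,\qquad \oG=u_1u_2\,u-(u_1+u_2)u^2 .
\]
\end{proposition}
\noindent\textbf{Proof.} We have
\[
F+z=u(u-u_3)(u-u_4),\qquad F+z_i=-(u-u_i)\bigl((u_3+u_4)u+u_i^2\bigr)\quad(i=3,4),
\]
and likewise for $\oG$ with $u_1,u_2$. In both cases $r=1/q$, so the equations reduce to
\[
qG\oG=u^2\prod_{i=3,4}\bigl((u_3+u_4)u+u_i^2\bigr),\qquad
F\oF=qu^2\prod_{i=1,2}\bigl((u_1+u_2)u+u_i^2\bigr).
\]
These follow at once from $F=-pa^2u$ and $\oG=-a^2u$ in case (I), and from $F=au(sa-(1+s)u)$ and $\oG=(au/s)(a+(1+s)u)$ in case (II). $\square$\medskip

The parameters $(b_1,b_2,b_3)$ of the two seeds are
\begin{equation}\label{eq:seedpar}
\mathrm{(I)}\ \ (-1,\,-q^{-1/2},\,-1),\qquad \mathrm{(II)}\ \ (q^{1/2},\,-q^{-1/2},\,q^{-1/2}),
\end{equation}
where $q^{1/2}=s^3$ can be either square root of $q$. Seed (I) is \eqref{eq:new}. The three values of $a$ that give the same $z_i$ give three distinct conjugate solutions.

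\section{Classification and counting relations}
Fix a $\C$-automorphism of the algebraic closure of $\C(z)$ that extends $z\mapsto qz$. An \emph{algebraic solution} is a pair $(F,G)$ in this field satisfying \eqref{E1} and \eqref{E2}. We write $x\equiv y$ when $x/y\in q^{\Z}$, and $m'$ for the partner of an index $m$ under $1\leftrightarrow2$, $3\leftrightarrow4$.

A nonconstant rational solution has \emph{type} $m$ if its value at $z=0$ is $(0,-z_{m'})$ for $m=1,2$, or $(-z_{m'},0)$ for $m=3,4$. A solution is \emph{cubic} if it lies in $\C(u)$, where $u^3=z$, and both $F$ and $G$ have a simple zero at $u=0$.

\subsection{B\"acklund transformations}
The transpositions $w_1:z_1\leftrightarrow z_2$ and $w_3:z_3\leftrightarrow z_4$ leave the equations unchanged. Substitution shows that
\begin{align*}
\rho&:(F,G;z_1,z_2,z_3,z_4;q)\mapsto(\oG,F/q;\ z_3/q,z_4/q,z_1,z_2;\ q),\\
\iota&:(F,G;z_1,z_2,z_3,z_4;q)\mapsto(F,q\oG;\ qz_1,qz_2,z_3,z_4;\ 1/q)
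\end{align*}
are invertible transformations of solutions, where $\iota$ replaces the shift by its inverse.

We also use Sakai's reflection $w_2$ \cite{Sakai,HK}. It exchanges $z_2$ and $z_3$ and acts by
\begin{equation}\label{eq:w2}
(F,G)\mapsto\Bigl(\frac{FL_1}{L},\ \frac{GL_2}{b_2L}\Bigr),
\end{equation}
where
\[
L=1+\frac F{z_4}+\frac G{z_1},\qquad L_1=b_2+\frac{b_2F}{z_4}+\frac G{z_1},\qquad L_2=1+\frac{b_2F}{z_4}+\frac G{z_1}.
\]
We apply it only to cubic solutions, on which it is a well-defined involution (see the appendix). The group $W$ generated by $w_1,w_2,w_3,\rho$ maps cubic solutions to cubic solutions.

Define a partial order on $\{1,2,3,4\}$ by
\[
i\prec j\iff z_j/z_i\in q^{\Z_{>0}},\quad\text{or}\quad z_i=z_j\ \text{with}\ i\in\{3,4\},\ j\in\{1,2\}.
\]
The maps $w_1$, $w_3$ and $\rho$ permute the types by $(12)$, $(34)$ and $(13)(24)$, and they preserve $\prec$ after the same relabelling. The map $\iota$ preserves types and reverses $\prec$.

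Suppose now that
\begin{equation}\label{eq:tors}
b_1^2\equiv b_2^2\equiv b_1b_3\equiv1,
\end{equation}
a condition preserved by $W$. We can then define integers $k,\ell_1,\ell_3,H$ by
\[
qr=q^k,\qquad b_1^2=q^{\ell_1},\qquad b_3^2=q^{\ell_3},\qquad H=2k^2+\ell_1^2+\ell_3^2 .
\]
The sum $\ell_1+\ell_3$ is even, and
\begin{equation}\label{eq:j}
b_1b_3=q^{(\ell_1+\ell_3)/2},\qquad b_2^2=q^{j},\quad j=k-1-\tfrac12(\ell_1+\ell_3).
\end{equation}

\begin{lemma}\label{lem:red}
Under \eqref{eq:tors}, an element of $W$ brings $(k,\ell_1,\ell_3)$ to one of
\[
(0,0,0),\qquad(0,1,-1),\qquad(1,0,0),\qquad(0,0,-2).
\]
\end{lemma}
\noindent\textbf{Proof.} The maps $w_1$ and $w_3$ change the signs of $\ell_1$ and $\ell_3$ respectively, and $\rho$ sends $(k,\ell_1,\ell_3)$ to $(-k,\ell_3,\ell_1)$. The map $w_2$ sends it to $(k-j,\ell_1+j,\ell_3+j)$, and so replaces $H$ by $H-4j$.

Take a point of the orbit with minimal $H$, and arrange that $k\ge0$ and $\ell_1,\ell_3\le0$. Minimality gives $j\le0$, that is, $k+(|\ell_1|+|\ell_3|)/2\le1$. Up to $w_1$ and $\rho$, this leaves the four triples listed. $\square$

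\subsection{Classification}
Our main result is the following.

\begin{theorem}\label{thm:main}
Every algebraic solution of dP($A_4^{(1)}$) is constant, rational of some type, or cubic.
\begin{enumerate}
\item[(1)] The constant solutions are $(F,G)=(0,-z_1)$ when $z_1=z_2$, and $(F,G)=(-z_3,0)$ when $z_3=z_4$.
\item[(2)] A rational solution of type $m$ exists if and only if $z_m\ne z_{m'}$ and $i\prec m\prec j$ for some $i,j$. It is then unique, and $w_1,w_3,\rho,\iota$ carry it to a determinant solution of Proposition \ref{prop:det}.
\item[(3)] A cubic solution exists if and only if
\begin{equation}\label{eq:T}
z_i^2\equiv z_j^2\quad\text{and}\quad z_i\not\equiv z_j\qquad\text{for all }i\ne j .
\end{equation}
There are then exactly three. They are conjugate over $\C(t)$ and are $W$-transforms of a seed of Proposition \ref{prop:seed}. Each of $F$ and $G$ has exactly $\lfloor H/4\rfloor$ poles in $u\in\C^*$, counted with multiplicity.
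\end{enumerate}
\end{theorem}

For instance, let $b_1,b_3\ne1$. Then the number of rational solutions is $2$ if all four $z_i$ are congruent, $1$ if exactly three are, and $0$ otherwise.

Condition \eqref{eq:T} says that the $z_i/z_1$ represent the four $2$-torsion points of $\C^*/q^{\Z}$, so it implies \eqref{eq:tors}. It also forbids $b_2\in q^\Z$, before or after any B\"acklund transformation. Hence the cubic solutions do not belong to the hierarchy of \cite{HK}. We do not obtain a determinant formula for them.

If $G=0$, then \eqref{E1} gives $F=-z_3$ or $-z_4$, and \eqref{E2} gives $z_3=z_4$. The case $F=0$ is similar. These are the solutions in (1), and from now on we assume $FG\ne0$. Then no factor in \eqref{E1} or \eqref{E2} vanishes identically.

The field $\C(z,F,G)$ is mapped into itself by the shift, and hence onto itself, since it is finite over $\C(z)$. Its branch points in $\C^*$ form a finite set stable under multiplication by $q$, so there are none. This standard argument shows that
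\[
\C(z,F,G)=\C(u),\qquad u^n=z,\qquad \overline u=pu,\qquad p^n=q .
\]
We introduce
\[
\Phi_i=\frac{G+z_i}{F}\quad(i=1,2),\qquad \Phi_i=\frac{F+z_i}{G}\quad(i=3,4),\qquad \Theta_i=\Phi_i(\infty).
\]
The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:zero}
One of the following holds.
\begin{enumerate}
\item[(R)] $n=1$, and the solution has some type $m$ with $z_m\neq z_{m'}$. It is determined by $m$. For $m=2$ we have $F\sim(z_2/z_1-1)z$ as $z\to0$, and $\Phi_1(0)=-r$.
\item[(C)] $n=3$, and $F\sim cu$, $G\sim prcu$ as $u\to0$, where $c^3=z_3z_4/(qr)$. The solution is determined by $c$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:inf}
After applying $w_3$ if necessary, one of the following holds at $u=\infty$.
\begin{enumerate}
\item[(a)] $F$ and $G$ have poles of the same order $\delta<n$, and $\theta=(G/F)(\infty)$ satisfies $\theta^2p^\delta=r$. Thus $\Theta_1=\Theta_2=\theta$ and $\Theta_3=\Theta_4=1/\theta$.
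\item[(b)] $F$ and $G$ have poles of order $n$, and $(G/F)(\infty)=-r$. Thus $\Theta_1=\Theta_2=-r$ and $\Theta_3=\Theta_4=-1/r$.
\item[(c)] $F$ and $G$ are finite.
If $F(\infty)\ne0$, then $\Theta_1=-b_1b_2b_3$ and $\Theta_2=-b_2$; otherwise $G(\infty)=-z_1=-z_2$.
If $G(\infty)\ne0$, then $\Theta_3=-1/b_2$ and $\Theta_4=-1/(b_1b_2b_3)$; otherwise $F(\infty)=-z_3=-z_4$.
\end{enumerate}
\end{lemma}

For $u\in\mathbb P^1$, let $\{F,G\}_u$ be the tame symbol, that is, the value at $u$ of
\[
(-1)^{\ord_uF\,\ord_uG}\,F^{\ord_uG}\,G^{-\ord_uF}.
\]
The behaviours at $0$ and at $\infty$ are linked by the following proposition.

\begin{proposition}\label{prop:count}
There are integers $d_1,d_2,e_1,e_2,e_3,e_4\ge0$ with the following properties.
\begin{enumerate}
\item[(i)] In $\C^*$, counted with multiplicity, $F$ has $e_1+e_2$ zeros, $G$ has $e_3+e_4$ zeros, and each has $d=d_1+d_2$ poles.
\item[(ii)] If $\Phi_i\sim\kappa_iu^{-\nu_i}$ as $u\to0$ and $\Theta_i\in\C^*$, then
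\[
(\Theta_i/\kappa_i)^n=(-1)^{n\nu_i}\,y_i^{-\nu_i}q^{m_i},
\]
where
\begin{align*}
(y_1,y_2,y_3,y_4)&=(qz_1,\ qz_2,\ z_3,\ z_4),\\
(m_1,m_2,m_3,m_4)&=(d_1-e_2,\ d_1-e_1,\ e_4-d_1,\ e_3-d_1).
\end{align*}
\item[(iii)] $\displaystyle\frac{(-z_3)^{e_3}(-z_4)^{e_4}}{(-z_1)^{e_1}(-z_2)^{e_2}}\;q^{-2d_1}r^{d_2}\,\{F,G\}_0\,\{F,G\}_\infty=1$.
\end{enumerate}
\end{proposition}

We now derive Theorem \ref{thm:main} from Proposition \ref{prop:count}. The first sentence of the theorem and part (1) follow from the discussion above and Lemma \ref{lem:zero}.

\medskip\noindent\textbf{Rational solutions: necessity.}
By symmetry we may take $m=2$, and we normalize $z_2=1$. Here $n=1$, $z_1\ne1$, $\Phi_2\sim z_1/z$ at $0$, and $\{F,G\}_0=-1/z_1$. Whenever the left side lies in $\C^*$, (ii) reads
\begin{equation}\label{eq:rat}
\begin{aligned}
\Theta_1&=-r\,q^{d_1-e_2},&\Theta_2&=-z_1q^{d_1-e_1-1},\\
\Theta_3&=-\frac{z_3}{z_1}\,q^{e_4-d_1},&\Theta_4&=-\frac{z_4}{z_1}\,q^{e_3-d_1}.
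\end{aligned}
\end{equation}
Case (a) of Lemma \ref{lem:inf} cannot occur for $n=1$.

In case (b), \eqref{eq:rat} gives $z_3=q^{-N}$ and $z_4=q^{-M}$ with integers $M,N$, and
\[
e_1=d_1-M-N-1,\quad e_2=d_1,\quad e_3=d_1-N,\quad e_4=d_1-M .
\]
Since $F$ has a simple zero at $0$ and a simple pole at $\infty$, (i) gives $d_2=e_1$. We have $\{F,G\}_\infty=r=z_1q^{M+N}$. Thus $z_1$ cancels from (iii), which becomes $q^{-2MN-2d_1}=\pm1$. Therefore
\[
d_1=-MN,\qquad d_2=-(M+1)(N+1).
\]
Both numbers are nonnegative, so one of $M,N$ is $\ge0$ and the other is $\le-1$. This says that $3\prec2\prec4$ or $4\prec2\prec3$.

In case (c) we have $F(\infty)\neq0$, because $z_1\ne z_2$. The first two relations in \eqref{eq:rat} give $z_3=q^{-N}$ and $z_1=q^{-M}$ with integers $N$ and $M\ne0$, and
\[
e_1=d_1-M-N-1,\qquad e_2=d_1+N .
\]
Hence $d_2=d_1-M$ by (i).

If $G(\infty)\neq0$, the last relation in \eqref{eq:rat} gives $e_3=d_1$, so $e_4=d_2$, and $\{F,G\}_\infty=1$. If $G$ has a zero of order $h$ at $\infty$, then $z_3=z_4$, $e_3+e_4+h=d$ and $\{F,G\}_\infty=(-z_3)^h$. In either case
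\[
z_3^{e_3}z_4^{e_4}\{F,G\}_\infty=\pm z_3^{d_1}z_4^{d_2}.
\]
Since $r=q^{N-M}/z_4$, (iii) again becomes $q^{-2MN-2d_1}=\pm1$. Therefore
\[
d_1=-MN,\qquad d_2=-M(N+1).
\]
If $M<0$, then $N\ge0$ and $3\prec2\prec1$. If $M>0$, then $N\le-1$ and $1\prec2\prec3$.

\medskip\noindent\textbf{Rational solutions: sufficiency.}
Again take $m=2$, and let $z_1\ne z_2$ and $i\prec2\prec j$. At least one of $i,j$ lies in $\{3,4\}$. Using $w_3$ and $\iota$, we may assume that $i=3$. Then $b_2\in q^{\Z_{\ge0}}$, and $2\prec j$ means that $b_1\in q^{\Z_{>0}}$ or $b_2b_3\in q^{\Z_{<0}}$. Proposition \ref{prop:det} provides a solution of type $2$, and by Lemma \ref{lem:zero} it is the only one. This proves (2).

\medskip\noindent\textbf{Cubic solutions: necessity.}
Here $n=3$ and $\{F,G\}_0=-1/(pr)$. All $\nu_i$ equal $1$, with $\kappa_i=z_i/c$ for $i=1,2$ and $\kappa_i=z_i/(prc)$ for $i=3,4$. Since $c^3=z_3z_4/(qr)$ and $(prc)^3=rz_1z_2$, (ii) reads
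\begin{equation}\label{eq:cub}
\begin{aligned}
\Theta_1^3&=-r^2b_1\,q^{d_1-e_2},&\Theta_2^3&=-r^2b_1^{-1}q^{d_1-e_1},\\
\Theta_3^3&=-r^{-2}b_3\,q^{e_4-d_1},&\Theta_4^3&=-r^{-2}b_3^{-1}q^{e_3-d_1}.
\end{aligned}
\end{equation}

We first exclude cases (b) and (c). In case (b), \eqref{eq:cub} gives $b_1^2\equiv b_3^2\equiv r^2\equiv1$, and hence $b_2^4\equiv1$. In case (c) it gives
\[
\begin{array}{ll}
b_2\equiv b_3,\quad b_1b_2b_3^2\equiv1&\text{if }F(\infty)\ne0,\\[2pt]
b_1\equiv b_2,\quad b_1^2b_2b_3\equiv1&\text{if }G(\infty)\ne0 .
\end{array}
\]
Moreover $b_1=1$ if $F(\infty)=0$, and $b_3=1$ if $G(\infty)=0$. So in all these cases $b_i^4\equiv1$ for $i=1,2,3$.

Normalize $z_1=1$. The symbol $\{F,G\}_\infty$ is $r^3$, $1$, or a power of $-z_1$ or $-z_3$. Thus (iii) expresses $\pm p$ as a Laurent monomial in $q,b_1,b_2,b_3$. It follows that $p^4\in q^\Z=p^{3\Z}$, which is impossible because $p$ is not a root of unity.

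We are therefore in case (a), with $\delta\in\{1,2\}$. By (i),
\begin{equation}\label{eq:sum}
e_1+e_2=e_3+e_4=d+\delta-1 .
\end{equation}
Insert $\Theta_1=\Theta_2=\theta=1/\Theta_3=1/\Theta_4$ and $\theta^6=r^3q^{-\delta}$ in \eqref{eq:cub}. This gives
\[
b_1^2=q^{e_2-e_1},\qquad b_3^2=q^{e_3-e_4},\qquad b_1b_3=q^{e_2-e_4},\qquad r=q^{d_2-d_1-1}.
\]
Hence \eqref{eq:tors} holds, and
\begin{equation}\label{eq:kl}
k=d_2-d_1,\qquad\ell_1=e_2-e_1,\qquad\ell_3=e_3-e_4 .
\end{equation}
Now $\{F,G\}_\infty=(-\theta)^\delta$. By \eqref{eq:sum} and \eqref{eq:kl}, the fourth power of (iii) is
\[
r^{2k-2}\,q^{\ell_1^2+\ell_3^2-4d+4k}\,p^{-2\delta^2-4}=1 .
\]
Since $r=q^{k-1}$, and $\delta^2+2=3\delta$ for $\delta=1,2$, we obtain the degree formula
\begin{equation}\label{eq:deg}
4d=H+2-2\delta .
\end{equation}
In particular $d=\lfloor H/4\rfloor$.

All of this applies to every $W$-transform of the solution, so we may assume that $(k,\ell_1,\ell_3)$ is one of the triples in Lemma \ref{lem:red}. By \eqref{eq:kl}, $d-k$ is even. The triple $(1,0,0)$ gives $d=0$, and $(0,0,-2)$ gives $d=1$, so both are excluded. For the other two triples, $d=0$ and $r=1/q$.

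For $(0,0,0)$ we have $\delta=1$, and all $e_i$ vanish. Then (iii) gives $\theta=pr=p^{-2}$, and the first relation in \eqref{eq:cub} gives $b_1=-1$. By \eqref{eq:j}, $b_3=-1$ and $b_2^2=1/q$. These are the parameters of seed (I).

For $(0,1,-1)$ we have $\delta=2$, $e_1=e_3=0$ and $e_2=e_4=1$. Since $\theta^2=r/p^2$, (iii) gives $z_4/z_2=-q$, that is, $b_2b_3=-1/q$. Together with $b_1^2=q$ and $b_1b_3=1$, this yields the parameters of seed (II).

By Lemma \ref{lem:zero} there are at most three cubic solutions for given parameters, so the solution is one of the three conjugate seeds. The parameters \eqref{eq:seedpar} satisfy \eqref{eq:T}. This condition is $W$-invariant, since $W$ permutes the classes of the $z_i$ in $\C^*/q^\Z$.

\medskip\noindent\textbf{Cubic solutions: sufficiency.}
Assume \eqref{eq:T} and apply Lemma \ref{lem:red}. We use \eqref{eq:j} in each case.
\begin{itemize}
\item For $(1,0,0)$ and $(0,0,-2)$ we get $b_1^2=b_2^2=1$. Then one of $b_1,b_2,b_1b_2$ equals $1$, contrary to \eqref{eq:T}.
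\item For $(0,0,0)$, the condition $b_1\ne1$ forces the parameters (I).
\item For $(0,1,-1)$ we get $b_3=1/b_1$ and $b_1b_2=\pm1$. The condition $b_1b_2\ne1$ forces the parameters (II).
\end{itemize}
Transforming the three seeds back gives three cubic solutions. They are conjugate, because $W$ commutes with the Galois group of $\C(u)/\C(z)$. This proves (3) and completes the derivation of Theorem \ref{thm:main}. $\square$

\section{Proof of Proposition \ref{prop:count}}
The proof rests on singularity confinement \cite{GRP}. Counting special values along singularity patterns is an idea used by Halburd \cite{Halburd} to compute degree growth. Here we need the patterns with arbitrary multiplicities and for all parameters, and we combine the count with Weil reciprocity.

Fix $u_0\in\C^*$. Let $\mathcal O$ be the local ring of $\C(u)$ at $u_0$, with valuation $v$. Put $x_{2j}=F(p^ju)$ and $x_{2j-1}=G(p^ju)$. Then \eqref{E1} and \eqref{E2} take the form
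\begin{equation}\label{eq:seq}
x_{l-1}x_{l+1}(x_l+\gamma_l)=\lambda_l(x_l+\alpha_l)(x_l+\alpha_l').
\end{equation}
Here $\gamma_{2j}=\gamma_{2j+1}=q^jz$, and $(\alpha_l,\alpha'_l,\lambda_l)$ is $(z_3,z_4,r\gamma_l)$ for even $l$ and $(z_1,z_2,\gamma_l/r)$ for odd $l$. All coefficients are units of $\mathcal O$, and they satisfy
\begin{equation}\label{eq:coef}
\lambda_l\alpha_l\alpha_l'/\gamma_l=\alpha_{l\pm1}\alpha'_{l\pm1},\qquad \lambda_{l-1}\lambda_l=\gamma_{l-2}\gamma_{l+1}.
\end{equation}
When $x_i$ is a unit, define the interval
\[
I_i=\bigl[-v(x_i+\gamma_i),\ v\bigl((x_i+\alpha_i)(x_i+\alpha_i')\bigr)\bigr].
\]
We call the pair $(x_l,x_{l+1})$ \emph{regular} if one of the following holds:
\begin{enumerate}
\item[(A)] one member $x_i$ is a unit, and the valuation of the other lies in $I_i$;
\item[(B)] $v(x_l)=v(x_{l+1})<0$ and $\gamma_{l-1}x_{l+1}+\lambda_lx_l\in\mathcal O$.
\end{enumerate}

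\begin{lemma}\label{lem:conf}
All pairs $(x_l,x_{l+1})$ are regular. Moreover:
\begin{enumerate}
\item[(1)] If $x_l$ vanishes at $u_0$, its two neighbours take the values $-\alpha_{l+1}$ and $-\alpha'_{l+1}$ there, in some order.
\item[(2)] Poles occur in adjacent pairs $x_l,x_{l+1}$ of equal order. For such a pair, $x_{l-1}=-\gamma_{l-1}$, $x_{l+2}=-\gamma_{l+2}$ and $x_{l+1}/x_l=-\lambda_l/\gamma_{l-1}$ at $u_0$.
\end{enumerate}
\end{lemma}
\noindent\textbf{Proof.} Since $p$ is not a root of unity, $x_l$ is a unit for large $|l|$. A pair of units is regular. So we assume that $(x_{l-1},x_l)$ is regular and pass to the next pair.

If $x_l$ is a unit, then $v(x_{l-1})\in I_l$. By \eqref{eq:seq}, $v(x_{l-1})+v(x_{l+1})$ is the sum of the endpoints of $I_l$. Hence $v(x_{l+1})\in I_l$.

If $v(x_l)>0$, write $\alpha=\alpha_{l\pm1}$ and $\alpha'=\alpha'_{l\pm1}$. Then $x_{l-1}$ is a unit and $(x_{l-1}+\alpha)(x_{l-1}+\alpha')\in x_l\mathcal O$. By \eqref{eq:seq} and \eqref{eq:coef}, $x_{l-1}x_{l+1}=\alpha\alpha'$ modulo $x_l\mathcal O$. So $x_{l+1}$ is a unit, and modulo $x_l\mathcal O$,
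\[
(x_{l+1}+\alpha)(x_{l+1}+\alpha')=\frac{\alpha\alpha'}{x_{l-1}^2}(x_{l-1}+\alpha)(x_{l-1}+\alpha')=0 .
\]
This gives (A) and statement (1).

If $v(x_l)<0$, then \eqref{eq:seq} gives $x_{l-1}x_{l+1}-\lambda_lx_l\in\mathcal O$. Suppose first that $x_{l-1}$ is a unit, so that $x_{l-1}+\gamma_{l-1}\in x_l^{-1}\mathcal O$. Then $v(x_{l+1})=v(x_l)$ and
\[
\gamma_{l-1}x_{l+1}+\lambda_lx_l=(x_{l-1}+\gamma_{l-1})x_{l+1}-(x_{l-1}x_{l+1}-\lambda_lx_l)\in\mathcal O,
\]
which is (B). Otherwise $(x_{l-1},x_l)$ satisfies (B), and modulo $x_l^{-1}\mathcal O$,
\[
x_{l+1}=\lambda_lx_l/x_{l-1}=-\lambda_{l-1}\lambda_l/\gamma_{l-2}=-\gamma_{l+1}.
\]
This is (A). These two steps also prove statement (2). $\square$\medskip

We define the integers of the proposition as sums of local multiplicities on $\C^*$. By Lemma \ref{lem:conf}(2), a pole of $F$ at $u$ is paired with a pole of $G$ of the same order, either at $pu$ or at $u$. Let $\pi_1(u)$ be this order in the first case and $\pi_2(u)$ in the second. Both functions are zero elsewhere.

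At a zero $u$ of $G$ we have $F(u)\in\{-z_3,-z_4\}$. If $z_3\ne z_4$, put $\varepsilon_i(u)=\ord_uG$ for the index $i\in\{3,4\}$ with $F(u)=-z_i$. If $z_3=z_4$, put $\varepsilon_3(u)=\varepsilon_4(u)=\frac12\ord_uG$. All other values of $\varepsilon_3,\varepsilon_4$ are zero. Define $\varepsilon_1,\varepsilon_2$ in the same way from the zeros of $F$ and the values of $G$.

These functions are integer valued. Indeed, let $z_3=z_4$. At a point $u$ with $F(u)=-z_3$ and $u^n\ne z_3$, \eqref{E1} gives
\[
2\ord_u(F+z_3)=\ord_uG+\ord_{pu}G,
\]
and both terms on the right are nonnegative by (A). An orbit of multiplication by $p$ contains at most one point with $u^n=z_3$. By Lemma \ref{lem:conf}(1), a zero of $G$ of odd order would therefore propagate indefinitely in at least one direction, which is impossible. The case $z_1=z_2$ is the same.

Put $d_i=\sum_u\pi_i(u)$ and $e_i=\sum_u\varepsilon_i(u)$. Then (i) holds, since
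\begin{equation}\label{eq:ordFG}
\begin{aligned}
\ord_uF&=\varepsilon_1(u)+\varepsilon_2(u)-\pi_1(u)-\pi_2(u),\\
\ord_uG&=\varepsilon_3(u)+\varepsilon_4(u)-\pi_1(u/p)-\pi_2(u).
\end{aligned}
\end{equation}

For (ii), we claim that
\begin{equation}\label{eq:ord3}
\ord_u(F+z_3)=\varepsilon_3(u)+\varepsilon_4(pu)-\pi_1(u)-\pi_2(u)\qquad\text{if }u^n\ne z_3 .
\end{equation}
If $F(u)\ne-z_3$, then $\varepsilon_3(u)=\varepsilon_4(pu)=0$ by Lemma \ref{lem:conf}(1), and the claim is clear. If $F(u)=-z_3$, then $F+z$ is a unit at $u$, so by (A) neither $G$ nor $\oG$ has a pole there. Equation \eqref{E1} gives
\[
\ord_u(F+z_3)+\ord_u(F+z_4)=\ord_uG+\ord_{pu}G .
\]
By Lemma \ref{lem:conf}(1) this is \eqref{eq:ord3}, whether or not $z_3=z_4$. The same argument, applied to \eqref{E2} at $u/p$, gives
\begin{equation}\label{eq:ord1}
\ord_u(G+z_1)=\varepsilon_1(u)+\varepsilon_2(u/p)-\pi_1(u/p)-\pi_2(u)\qquad\text{if }u^n\ne qz_1 .
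\end{equation}
Subtracting \eqref{eq:ordFG}, we find $\ord_u\Phi_i=\mu_i(pu)-\mu_i(u)$ for $u^n\ne y_i$, where
\[
\mu_1(u)=\pi_1(u/p)-\varepsilon_2(u/p),\qquad \mu_3(u)=\varepsilon_4(u)-\pi_1(u/p).
\]
The functions $\mu_2,\mu_4$ are obtained by exchanging partner indices in $\varepsilon$. Note that $\sum_u\mu_i(u)=m_i$.

Let $R_i$ be the rational function with $R_i(0)=1$ and with order $\mu_i(u)$ at each $u\in\C^*$. Then
\[
\Phi_i=\kappa_i\,u^{-\nu_i}\,\frac{R_i(pu)}{R_i(u)}\prod_{\omega^n=y_i}\Bigl(1-\frac u\omega\Bigr)^{h_\omega}
\]
for some integers $h_\omega$. If $\Theta_i\in\C^*$, then $\sum h_\omega=\nu_i$ and
\[
\Theta_i=\kappa_i\,p^{m_i}\prod_\omega(-\omega)^{-h_\omega}.
\]
Taking the $n$th power gives (ii).

Finally we use Weil reciprocity \cite[Chapter III]{Serre}, which states that $\prod_{u\in\mathbb P^1}\{F,G\}_u=1$. By Lemma \ref{lem:conf}, the points of $\C^*$ contribute as follows.
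\begin{itemize}
\item The zeros of $G$ give $(-z_3)^{e_3}(-z_4)^{e_4}$, and those of $F$ give $(-z_1)^{-e_1}(-z_2)^{-e_2}$.
\item At a common pole of order $h$ we have $G/F=-r$, so the symbol is $r^h$.
\item If a pole of $F$ of order $h$ at $u$ is paired with a pole of $G$ at $pu$, then $G(u)=-u^n/q$ and $F(pu)=-qu^n$. The two symbols have product $q^{-2h}$.
\end{itemize}
All other symbols on $\C^*$ equal $1$, and (iii) follows. $\square$

\appendix
\section{Appendix: Local behaviour and the reflection $w_2$}

\noindent\textbf{Proof of Lemma \ref{lem:zero}.}
Let $v=\frac1n\ord_{u=0}$, $a=v(F)$ and $b=v(G)$. The shift preserves $v$, so
\begin{equation}\label{eq:val}
\begin{aligned}
2b+v(F+z)&=1+v(F+z_3)+v(F+z_4),\\
2a+v(\oG+z)&=1+v(\oG+z_1)+v(\oG+z_2).
\end{aligned}
\end{equation}
If $a<0$, the first relation gives $a<b=(1+a)/2<1/2$. The second then gives $2a\ge1-|b|$. This is impossible for $b\ge0$, and for $b<0$ it gives $2a>1+a$, which is also impossible. Hence $a\ge0$, and $b\geq0$ by means of $\rho$. The case $a=b=0$ contradicts \eqref{eq:val}.

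Suppose that exactly one of $a,b$ is positive. By means of $\rho$ we may assume $a>0=b$. Then \eqref{eq:val} gives $a\ge1$ and $G(0)\in\{-z_1,-z_2\}$, and by means of $w_1$ we take $G(0)=-z_1$. Write the equations as
\begin{equation}\label{eq:contr}
1+\frac Fz=\frac{z_1z_2(1+F/z_3)(1+F/z_4)}{G\oG},\qquad
(\oG+z_1)(\oG+z_2)=\frac{rF\oF}{z}\,(\oG+z).
\end{equation}
If $z_1=z_2$, put $\epsilon=v(G+z_1)>0$. The first equation gives $a\ge1+\epsilon$ and the second gives $2a=1+2\epsilon$, a contradiction. So $z_1\ne z_2$, and \eqref{eq:contr} gives $F\sim(z_2/z_1-1)z$ and $\Phi_1(0)=-r$.

Let $(\Delta F,\Delta G)$ be the difference of two such solutions. The first equation of \eqref{eq:contr} gives $v(\Delta F)\ge1+v(\Delta G)$, and the second gives $v(\Delta G)\ge v(\Delta F)$. Thus the two solutions coincide. In particular, the solution is invariant under $u\mapsto\zeta u$ for $\zeta^n=1$, so $n=1$. This is (R).

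Suppose next that $a,b>0$. Then $v(F+z)<1$ and $v(\oG+z)<1$, so $2b+a=2a+b=1$ and $a=b=1/3$. Write the equations as
\[
FG\oG=zz_1z_2\frac{(1+F/z_3)(1+F/z_4)}{1+z/F},\qquad
rF\oF\,\oG=zz_1z_2\frac{(1+\oG/z_1)(1+\oG/z_2)}{1+z/\oG}.
\]
Suppose that another solution has the same leading terms. Write it as
\[
\bigl(F(1+\xi u^h+\cdots),\ G(1+\eta u^h+\cdots)\bigr),\qquad h>0,\quad(\xi,\eta)\ne(0,0).
\]
The right sides change only by factors $1+O(u^{h+1})$, so
\[
\xi+(1+p^h)\eta=0,\qquad(1+p^h)\xi+p^h\eta=0 .
\]
This forces $1+p^h+p^{2h}=0$, which is impossible. The solution is therefore determined by its leading terms. Hence it is invariant under $u\mapsto\zeta u$ for $\zeta^{n/3}=1$, and $n=3$.

With $F\sim cu$ and $G\sim\tilde cu$, the equations give $pc\tilde c^{\,2}=rp^2c^2\tilde c=z_1z_2$. This is (C). $\square$

\medskip\noindent\textbf{Proof of Lemma \ref{lem:inf}.}
Let $\deg=-\frac1n\ord_{u=\infty}$, $A=\deg F$ and $B=\deg G$. The relations \eqref{eq:val} hold with $(v,a,b)$ replaced by $(\deg,A,B)$. To find the possible degrees we may assume $A\ge B$, by means of $\rho$. If $A>1$, then $2B=1+A>2$, and hence $2A=1+B$, so $A=1$, a contradiction. If $A=1$, then $2B\ge2$, so $B=1$. If $0<A<1$, then $B=A$. Thus either $0<A=B\le1$, or $F$ and $G$ are both finite.

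If $0<A=B<1$, then \eqref{E1} gives $G\oG\sim rF^2$, which is (a).

If $A=B=1$, let $F\sim\xi z$ and $\oG\sim\eta z$. Then
\[
\eta^2(1+\xi)=qr\xi^2,\qquad qr\xi^2(1+\eta)=\eta^2 .
\]
Hence $(1+\xi)(1+\eta)=1$, that is, $\eta=-\xi/(1+\xi)$. The first equation now gives $1+\xi=1/(qr)$. Therefore $G/F\to\eta/(q\xi)=-r$, which is (b).

In the finite case, put $X_i=G(\infty)/z_i$ for $i=1,2$ and $X_i=F(\infty)/z_i$ for $i=3,4$. The equations give
\[
X_1X_2=(1+X_3)(1+X_4),\qquad X_3X_4=(1+X_1)(1+X_2).
\]
Adding them, we get $2+X_1+X_2+X_3+X_4=0$. Consequently
\[
(1+X_1+X_3)(1+X_1+X_4)=(1+X_1)(2+X_1+X_2+X_3+X_4)=0 .
\]
After applying $w_3$ if necessary, $1+X_1+X_4=0$, and hence $1+X_2+X_3=0$. All the statements in (c) follow from these two relations. $\square$

\medskip\noindent\textbf{The reflection $w_2$.}
Let $(F,G)$ be a cubic solution and $(F',G')$ its image under \eqref{eq:w2}. Since $L,L_1,L_2$ are nonzero at $u=0$, both $F'$ and $G'$ have a simple zero there. Put
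\begin{align*}
P&=\oG(F+z)+z(F+z_3),&Q&=\oG(F+z)+b_2z(F+z_3),\\
\tilde P&=F(\oG+z)+z(\oG+z_2),&\tilde Q&=F(\oG+z)+z(\oG+z_2)/b_2 .
\end{align*}
Each of these is asymptotic to $F\oG$ at $u=0$, so it is nonzero. Equations \eqref{E1} and \eqref{E2} give
\[
F'=\frac{b_2FP}{Q},\qquad \overline{G'}=\frac{\oG\tilde P}{b_2\tilde Q}.
\]
From these expressions and \eqref{eq:w2} we obtain
\begin{align*}
F'+z_4&=\frac{(F+z_4)L_2}{L},&F'+z_2&=\frac{b_2(F+z_3)\tilde P}{Q},&F'+z&=\frac{b_2(F+z)\tilde Q}{Q},\\
G'+z_1&=\frac{(G+z_1)L_1}{b_2L},&\overline{G'}+z_3&=\frac{(\oG+z_2)P}{b_2\tilde Q},&\overline{G'}+z&=\frac{(\oG+z)Q}{b_2\tilde Q}.
\end{align*}
Multiplying the factors shows that $(F',G')$ satisfies \eqref{E1} and \eqref{E2} with $z_2,z_3$ exchanged and $r$ replaced by $r/b_2^2$. Finally, $w_2$ sends $(L,L_1,L_2)$ to $\bigl(L_1L_2/(b_2L),\,L_2/b_2,\,L_1/b_2\bigr)$, so it is an involution. $\square$

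\end{document}
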